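\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\cM{{\mathcal M}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\Cfb{C_{\text{fb-csi}}}
\def\nn{\nonumber}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Feedback Capacity of Finite-State Channels with State Known at the Encoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shemuel, Sabag and Permuter showed that the feedback capacity of a strongly connected finite-state channel, whose state is known causally at the encoder, is the limit of the maximal normalized directed information from Shannon strategies to the outputs. We give a short proof of their theorem, in full generality, that invokes no earlier coding theorem. For achievability, the encoder waits before each block until the channel visits one fixed state, and the decoder tries every possible placement of the blocks. The analysis needs only the law of large numbers and Markov's inequality. For the converse, backward induction turns any code into one that uses Shannon strategies, and Fano's inequality is then applied. The existence of the limit and the cardinality bound require no separate arguments.
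\end{abstract}

\begin{IEEEkeywords}
Causal state information, code trees, directed information, feedback capacity, finite-state channel, Shannon strategies.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{hannon} \cite{Shannon58} showed that an encoder that causally observes an independent and identically distributed (i.i.d.) channel state can achieve capacity by coding over \emph{strategies}, that is, maps from the current state to the input. Shemuel, Sabag and Permuter \cite{SSP} extended this result to finite-state channels (FSCs) with feedback and causal state information (SI) at the encoder. Their main theorem expresses the capacity of every strongly connected FSC through the directed information from the strategies to the outputs. The model includes unifilar channels, energy harvesting and finite look-ahead. For look-ahead, a rate found in \cite{SSP} was recently used to show that feedback can increase capacity \cite{GHW}.

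The proof in \cite{SSP}, the only one known to us in this generality, has several layers.\footnote{Theorem numbers and our description of the proof refer to the arXiv version of \cite{SSP}.} Its achievability part starts from the coding theorem of Permuter, Weissman and Goldsmith \cite{PWG}, which rests on a Gallager-type error exponent for channels with memory. That theorem gives a rate for the worst initial state. The minimum over initial states is removed by adapting an argument from \cite{Trapdoor}, and the limit is shown to exist by super-additivity. The converse passes through a succession of auxiliary random variables (RVs) and the functional representation lemma. One more argument then reduces the auxiliary alphabet to the set of strategies.

We replace these steps by two observations. First, the encoder sees the state, so it can start every block from the \emph{best} state, after a pause of bounded mean length. The blocks are then exactly i.i.d., even if the channel is periodic. The decoder does not know where the blocks lie, but trying all placements costs a number of bits per block that does not depend on the block length. Second, once the message and the decoder are fixed, the encoder faces a finite-horizon control problem whose state consists of the past outputs and the current channel state. An optimal controller for this problem is already a tree of strategies. The first observation bounds the capacity from below by the upper limit of the normalized directed information, and the second bounds it from above by the lower limit.

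The individual tools are known, and our contribution is the proof assembled from them. Code trees and their relation to directed information are taken from Kramer \cite{Kramer} and Tatikonda and Mitter \cite{TM}. Threshold decoding goes back to Feinstein \cite{Feinstein} and Shannon \cite{Shannon57}. Driving the channel to a chosen state appears in \cite[Lemma~2]{Trapdoor} and in \cite{SSP}, where it is done once in order to compare directed informations; here it is done before every block of the code itself. Varshney \cite{Varshney} follows each code tree by a reset, for a particular channel that a fixed input word resets with certainty. Decoders that search over unknown symbol positions are used in intermittent communication \cite{KL}. The backward induction is Blackwell's principle that irrelevant history may be discarded \cite{Blackwell}, which was applied to encoders with a fixed decoder in \cite{Witsenhausen,WV}. A randomized counterpart of that step is contained in the converse of \cite{SSP}. We prove everything that we use from these works.

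Section~\ref{sec:setup} describes the model and code trees. Section~\ref{sec:main} states the capacity theorem and reduces it to two finite-length bounds, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusions} contains closing comments.

\section{The Communication Setup and Preliminaries}
\label{sec:setup}
This section recalls the model of \cite{SSP} and the standard description of feedback encoders by trees.

\subsection{Notation}
RVs are discrete and are written in uppercase, their values in lowercase, and their alphabets in calligraphic letters. We write $x_i^j=(x_i,\dots,x_j)$ and $x^j=x_1^j$, and $\one\{\cdot\}$ is the indicator function. Logarithms are binary. The directed information \cite{Massey} and a causally conditional distribution (CCD) are, respectively,
\begin{align}
I(U^N\to Y^N)\triangleq\sum_{i=1}^N I(U^i;Y_i|Y^{i-1}),\qquad
P(u^N\|y^{N-1})\triangleq\prod_{i=1}^N P(u_i|u^{i-1},y^{i-1}).\nn
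\end{align}

\subsection{The Setting}
An FSC has finite input, output and state alphabets $\cX,\cY,\cS$ and a transition kernel $W$. For each message $m$ and time $i$,
\begin{align}
P(y_i,s_i|x^i,s_0^{i-1},y^{i-1},m)=W(y_i,s_i|x_i,s_{i-1}).\label{eq:markov}
\end{align}
The initial state has an arbitrary distribution $P(s_0)$. In a $(2^{nR},n)$ code, the message $M$ is uniform on $\cM=\{1,\dots,\lceil 2^{nR}\rceil\}$ and independent of $S_0$. The input $X_i$ is a function of $(M,S_0^{i-1},Y^{i-1})$, and the estimate $\hat m(Y^n)$ depends on the outputs alone. A rate $R$ is achievable if there are such codes with $P_e^{(n)}\triangleq\Pr(\hat m(Y^n)\ne M)\to0$ as $n\to\infty$. The supremum of the achievable rates is $\Cfb$.

\begin{definition}[Connectivity \cite{Trapdoor,SSP}]
An FSC is strongly connected if, for every two states $s',s$, some input distributions $\{P(x_i|s_{i-1})\}_{i\ge1}$ give $P(S_j=s|S_0=s')>0$ for some $j\ge1$.
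\end{definition}

We use connectivity only through the following consequence. Let the inputs be i.i.d.\ and uniform on $\cX$. The states then form a Markov chain, in which every state path that is possible under some inputs has positive probability. Hence there is $p>0$ such that any state is reached from any other within $|\cS|$ steps with probability at least $p$. The hitting times $\tau_s\triangleq\min\{i\ge0:S_i=s\}$ therefore have means at most $|\cS|/p$, and we fix an integer
\begin{align}
d>\max_{s',s}\E[\tau_s|S_0=s'].\label{eq:d}
\end{align}

\subsection{Strategies and Code Trees}
Let $\cU$ be the set of all $|\cX|^{|\cS|}$ strategies $u:\cS\to\cX$, and let $f(u,s)\triangleq u(s)$. Each CCD induces the joint distribution
\begin{align}
P(x^N,s_0^N,y^N,u^N)=P(s_0)P(u^N\|y^{N-1})\prod_{i=1}^N\one\{x_i=f(u_i,s_{i-1})\}W(y_i,s_i|x_i,s_{i-1}),\label{eq:joint}
\end{align}
under which we define
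\begin{align}
C_N\triangleq\frac1N\max_{P(u^N\|y^{N-1})}I(U^N\to Y^N).\nn
\end{align}

A \emph{code tree} of depth $N$ is a tuple $t=(t_1,\dots,t_N)$ of maps $t_i:\cY^{i-1}\to\cU$. We call $t_i(y^{i-1})$ the label of the node $y^{i-1}$. To \emph{run} $t$ is to take $u_i=t_i(y^{i-1})$ and send $x_i=f(u_i,s_{i-1})$, for $i=1,\dots,N$. A random tree $T$ is always drawn in advance, independently of $S_0$. There are finitely many trees of each depth.

\begin{lemma}[cf.\ \cite{Kramer,TM}]
\label{lem:trees}
The distributions \eqref{eq:joint} are exactly those obtained by running a random tree $T$, and every random tree satisfies $I(T;Y^N)=I(U^N\to Y^N)$. Consequently,
\begin{align}
NC_N=\max_{P(t)}I(T;Y^N).\label{eq:trees}
\end{align}
\end{lemma}
This is an application of the chain rule; see Appendix~\ref{app:trees}.

\section{Main Results}
\label{sec:main}
Our goal is the following capacity formula.

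\begin{theorem}[{\cite[Theorem~1]{SSP}}]
\label{thm:capacity}
For every strongly connected FSC with feedback and causal SI at the encoder, and every $P(s_0)$, the following limit exists and equals the capacity:
\begin{align}
\Cfb=\lim_{N\to\infty}\frac1N\max_{P(u^N\|y^{N-1})}I(U^N\to Y^N).\nn
\end{align}
Here $|\cU|=|\cX|^{|\cS|}$, and the joint distribution is \eqref{eq:joint}.
\end{theorem}

We obtain it from two bounds that hold at each finite length.

\begin{theorem}[Finite-Length Bounds]
\label{thm:bounds}
For a strongly connected FSC, with $d$ as in \eqref{eq:d},
\begin{align}
\Cfb\ge\frac{NC_N-d-1}{N+d},\qquad N=1,2,\dots\label{eq:lower}
\end{align}
For any FSC, every $(2^{nR},n)$ code satisfies
\begin{align}
(1-P_e^{(n)})R\le C_n+\frac1n.\label{eq:upper}
\end{align}
\end{theorem}
Theorem~\ref{thm:bounds} is proved in Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
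Let $N\to\infty$ in \eqref{eq:lower}, and let $n\to\infty$ in \eqref{eq:upper} for each achievable $R$. This gives
\[
\limsup_{N\to\infty}C_N\le\Cfb\le\liminf_{N\to\infty}C_N.\qedhere
\]
\end{proof}

A second expression for the capacity is given in \cite{SSP}. It follows from Theorem~\ref{thm:capacity} and Lemma~\ref{lem:trees}, as shown in Appendix~\ref{app:markov}.

\begin{corollary}[{\cite[Theorem~2]{SSP}}]
\label{cor:markov}
Under the assumptions of Theorem~\ref{thm:capacity},
\begin{align}
\Cfb=\lim_{N\to\infty}\frac1N\max\sum_{i=1}^N I(V_i,V_{i-1};Y_i|Y^{i-1}).\label{eq:second}
\end{align}
The maximum is over discrete alphabets $\cV$, functions $g:\cV\times\cS\to\cX$ and CCDs of the form $\prod_{i=1}^N P(v_i|v_{i-1},y^{i-1})$, with $V_0$ constant. The joint distribution is \eqref{eq:joint} with $(v,g)$ in place of $(u,f)$.
\end{corollary}

\section{Proof of the Feedback Capacity}
\label{sec:proof}
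We prove \eqref{eq:lower} in Section~\ref{subsec:ach} and \eqref{eq:upper} in Section~\ref{subsec:conv}.

\subsection{Theorem~\ref{thm:bounds} -- Proof of Achievability}
\label{subsec:ach}
Fix $N$ and a rate $R>0$ below the right-hand side of \eqref{eq:lower}; if there is no such rate, the bound is trivial. Choose $\gamma$ such that
\begin{align}
(N+d)R+d+1<\gamma<NC_N.\label{eq:gamma}
\end{align}
Let $T\sim P(t)$ attain the maximum in \eqref{eq:trees}. Since $T$ and $S_0$ are independent, $I(T;Y^N|S_0)=I(T;Y^N,S_0)\ge NC_N$. Hence some state $s^*$ satisfies
\begin{align}
I(T;Y^N|S_0=s^*)>\gamma.\label{eq:best}
\end{align}
Let $K(b|t)$ be the probability of the output block $b\in\cY^N$ when $t$ is run from $s^*$, and let $K(b)\triangleq\sum_tP(t)K(b|t)$. For a code of length $n$, set $k\triangleq\lfloor n/(N+d)\rfloor$.

\textit{Codebook:} Draw trees $T^{m,j}\sim P(t)$ for $m\in\cM$ and $j\ge1$, and uniform symbols $Z_i\in\cX$ for $i\ge1$, all independently.

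\textit{Encoding:} To send $m$, perform the following two steps for $j=1,2,\dots$
\begin{enumerate}
\item \emph{Pause.} As long as the current state $S_{i-1}$ differs from $s^*$, send $X_i=Z_i$. Let $L_j\ge0$ be the length of this pause.
\item \emph{Block.} Run $T^{m,j}$ from its root during the next $N$ channel uses. Let $B_j\in\cY^N$ be the resulting outputs.
\end{enumerate}
The transmission is cut off at time $n$. In the analysis we let it continue, so that all $L_j$ and $B_j$ are defined.

\textit{Decoding:} A \emph{parsing} is a vector $(\ell_1,\dots,\ell_k)$ of nonnegative integers whose sum is at most $kd$. The number of parsings is
\begin{align}
\binom{kd+k}{k}\le2^{k(d+1)}.\label{eq:count}
\end{align}
A parsing cuts blocks $b_1,\dots,b_k$ out of $y^n$: skip $\ell_1$ symbols, read $N$, skip $\ell_2$, read $N$, and so on. This takes at most $k(N+d)\le n$ symbols. A message $m$ is \emph{accepted} if, for at least one parsing,
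\begin{align}
\prod_{j=1}^kK(b_j|T^{m,j})>2^{k\gamma}\prod_{j=1}^kK(b_j).\label{eq:test}
\end{align}
The decoder outputs the accepted message if there is exactly one, and outputs $1$ otherwise.

\textit{The sent message is accepted:} Suppose that $m$ is sent. Whatever happened earlier, block $j$ starts in $s^*$ with a fresh tree, and the pause that follows it uses fresh symbols $Z_i$. By \eqref{eq:markov}, the triples $(T^{m,j},B_j,L_{j+1})$, $j\ge1$, are therefore i.i.d., and $(T^{m,j},B_j)\sim P(t)K(b|t)$. Given the state in which a pause starts, its length is distributed as $\tau_{s^*}$. Thus $\E[L_j]<d$ for all $j$, and in particular $L_1$ is finite almost surely. By the law of large numbers and \eqref{eq:best}, almost surely
\begin{align}
\frac1k\sum_{j=1}^kL_j\to\E[L_2]<d,\qquad
\frac1k\sum_{j=1}^k\log\frac{K(B_j|T^{m,j})}{K(B_j)}\to I(T;Y^N|S_0=s^*)>\gamma.\nn
\end{align}
So, with a probability that tends to one and does not depend on $m$, the vector $(L_1,\dots,L_k)$ is a parsing and its blocks $B_1,\dots,B_k$ satisfy \eqref{eq:test}.

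\textit{No other message is accepted:} The trees of a message $m'\ne m$ are independent of $Y^n$. Condition on $Y^n=y^n$ and fix a parsing, so that $b_1,\dots,b_k$ are constants. Then $\prod_jK(b_j|T^{m',j})$ has mean $\prod_jK(b_j)$. By Markov's inequality, $m'$ satisfies \eqref{eq:test} for this parsing with probability at most $2^{-k\gamma}$. (If the mean is zero, the probability is zero, because \eqref{eq:test} is strict.) Therefore
\begin{align}
\Pr(\text{some $m'\ne m$ is accepted})
&\stackrel{(a)}\le2^{nR}\,2^{k(d+1)}\,2^{-k\gamma}\nn\\
&\stackrel{(b)}\le2^{(N+d)R}\,2^{-k(\gamma-(N+d)R-d-1)},\nn
\end{align}
where
\begin{enumerate}[label={(\alph*)}]
\item is the union bound over messages and parsings, with \eqref{eq:count};
\item holds because $n<(k+1)(N+d)$.
\end{enumerate}
By \eqref{eq:gamma}, this bound tends to zero as $n\to\infty$.

Thus the error probability, averaged over codebooks, tends to zero. For each $n$, fix trees and symbols $Z_i$ that do at least as well as the average. The past states determine where the pauses and blocks lie, so $X_i$ is now a function of $(M,S_0^{i-1},Y^{i-1})$. Hence $R$ is achievable, which proves \eqref{eq:lower}.\qed

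\begin{remark}
Once $P(t)$ and $s^*$ are chosen, the actual initial state enters the analysis only through $L_1$. The same rates are therefore achievable when $S_0$ is uniform, in which case conditioning on $S_0$ multiplies an error probability by at most $|\cS|$. After discarding the worse half of the messages, the error probability vanishes uniformly over messages and initial states. Hence the capacity does not depend on $P(s_0)$, and Theorem~\ref{thm:capacity} also holds for the maximal error probability.
\end{remark}

\subsection{Theorem~\ref{thm:bounds} -- Proof of Converse}
\label{subsec:conv}
An encoder may use the whole state history, whereas a tree reacts only to the past outputs and the current state. The next lemma shows that this restriction costs nothing.

\begin{lemma}
\label{lem:induction}
Fix an FSC, a decoder $\hat m:\cY^n\to\cM$ and a message $m$. Among all encoders, $\Pr(\hat m(Y^n)=m|M=m)$ is maximized by running some code tree $t^m$ of depth $n$.
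\end{lemma}
\begin{proof}
Let $G_n(y^n,s)\triangleq\one\{\hat m(y^n)=m\}$, and for $i=n,\dots,1$ define
\begin{align}
G_{i-1}(y^{i-1},s)\triangleq\max_{x\in\cX}\sum_{y_i,s^+}W(y_i,s^+|x,s)\,G_i(y^i,s^+).\label{eq:bellman}
\end{align}
Let $t^m_i(y^{i-1})$ be the strategy that maps each $s$ to a maximizing $x$ in \eqref{eq:bellman}. By \eqref{eq:markov}, every encoder satisfies
\begin{align}
\E\big[G_i(Y^i,S_i)\,\big|\,X^i,S_0^{i-1},Y^{i-1},M=m\big]\le G_{i-1}(Y^{i-1},S_{i-1}),\nn
\end{align}
with equality when $t^m$ is run. Taking expectations and chaining these inequalities over $i$ gives $\Pr(\hat m(Y^n)=m|M=m)\le\E[G_0(S_0)]$, again with equality for $t^m$. The right-hand side does not depend on the encoder.
\end{proof}

Now take any $(2^{nR},n)$ code, with error probability $P_e^{(n)}$. Keep its decoder, and let the encoder run the tree $T\triangleq t^M$ instead. By Lemma~\ref{lem:induction}, the new code has error probability at most $P_e^{(n)}$. For this code,
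\begin{align}
(1-P_e^{(n)})nR-1\stackrel{(a)}\le I(M;Y^n)\stackrel{(b)}\le I(T;Y^n)\stackrel{(c)}\le nC_n,\nn
\end{align}
where
\begin{enumerate}[label={(\alph*)}]
\item is Fano's inequality, together with $\log|\cM|\ge nR$;
\item holds because $M-T-Y^n$ is a Markov chain;
\item follows from \eqref{eq:trees}, since $T$ is independent of $S_0$.
\end{enumerate}
Dividing by $n$ proves \eqref{eq:upper}.\qed

\section{Conclusions}
\label{sec:conclusions}
The capacity formula of \cite{SSP} was obtained from one random code and one backward induction. In the code, the channel memory costs $d$ channel uses and $d+1$ bits per block, which also yields the explicit lower bound \eqref{eq:lower} for every $N$. Connectivity was needed only to bound the mean pause. Feedback is what allows the backward induction: without it, the maximizing input in \eqref{eq:bellman} would depend on outputs that the encoder has not seen.

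\appendices
\section{Proof of Lemma~\ref{lem:trees}}
\label{app:trees}
For a random tree $T$, let $q_0\triangleq1$ and
\begin{align}
q_i(u^i,y^{i-1})\triangleq\Pr\big(T_j(y^{j-1})=u_j\text{ for all }j\le i\big).\nn
\end{align}
Summing $q_i$ over $u_i$ gives $q_{i-1}$. Hence $q_N$ is a CCD with factors $q_i/q_{i-1}$, chosen arbitrarily where $q_{i-1}=0$. Every CCD arises in this way: label the tree from the root down, drawing the label of the node $y^{i-1}$ from $P(\cdot|u^{i-1},y^{i-1})$, where $u^{i-1}$ are the labels of its ancestors.

Running $T$ for $i$ steps gives
\begin{align}
P(t,x^i,s_0^i,y^i,u^i)=P(t)P(s_0)\prod_{j=1}^i\one\{u_j=t_j(y^{j-1}),\ x_j=f(u_j,s_{j-1})\}\,W(y_j,s_j|x_j,s_{j-1}).\nn
\end{align}
For $i=N$, the sum over $t$ is \eqref{eq:joint} with the CCD $q_N$, which proves the first claim. Summing over $(x^i,s_0^i,u^i)$ instead shows that $P(y^i|t)$ depends on $t$ only through the labels $t_1,t_2(y^1),\dots,t_i(y^{i-1})$. The same is then true of $P(y_i|t,y^{i-1})=P(y^i|t)/P(y^{i-1}|t)$. Along the observed outputs these labels are $U^i$, which is a function of $(T,Y^{i-1})$. Hence $H(Y_i|T,Y^{i-1})=H(Y_i|U^i,Y^{i-1})$, and
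\begin{align}
I(T;Y^N)=\sum_{i=1}^N\big[H(Y_i|Y^{i-1})-H(Y_i|U^i,Y^{i-1})\big]=I(U^N\to Y^N).\nn
\end{align}
The maximum in \eqref{eq:trees} is attained because $I(T;Y^N)$ is continuous in $P(t)$.\qed

\section{Proof of Corollary~\ref{cor:markov}}
\label{app:markov}
We show that the maximum in \eqref{eq:second} equals $NC_N$ for every $N$. This value is attained by taking an optimal CCD for $U^N$, setting $V_i=U^i$, and letting $g$ apply the last strategy in $V_i$ to the state.

For the reverse inequality, fix $\cV$, $g$ and a CCD. The construction and the identity in Appendix~\ref{app:trees} apply unchanged with $(\cV,g)$ in place of $(\cU,f)$. They give a random tree $T'$ with labels in $\cV$ such that $I(T';Y^N)=I(V^N\to Y^N)$. Replacing each label $v$ by the strategy $g(v,\cdot)$ produces a code tree $T$ that sends the same inputs, so $T'-T-Y^N$ is a Markov chain. Therefore
\begin{align}
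\sum_{i=1}^NI(V_i,V_{i-1};Y_i|Y^{i-1})\le I(V^N\to Y^N)=I(T';Y^N)\le I(T;Y^N)\le NC_N.\nn
\end{align}
Theorem~\ref{thm:capacity} now gives \eqref{eq:second}.\qed

\end{document}
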